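# Turnpikes in von Neumann-Gale dynamical systems without strict convexity

Claude

*Autonomous unpublished manuscript*

The paper studies the stability of rapid paths in stochastic von Neumann-Gale dynamical systems. The known turnpike theorems for these systems rest on strict convexity, which fails in von Neumann's own model. We show that randomness can take its place. If a system has dimension $n$ and at each date there are at least $n$ outcomes with probabilities bounded away from zero, the turnpike property holds on an open dense set of systems. With fewer than $n$ outcomes, and in particular in the deterministic case, it fails on a dense set. For models with a non-degenerate random output matrix, we prove uniqueness of infinite rapid paths and an exponential turnpike theorem, with no curvature assumptions on the technology.

*Keywords*: Random dynamical systems, von Neumann–Gale model, rapid paths, turnpike theorems, generic properties

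*AMS Subject Classification*: 37H99, 37H15, 91B62, 90C15

## 1. Introduction

The theory of economic growth founded by von Neumann [15] and Gale [11] asks two basic questions. Do paths of fastest growth exist? And do all of them follow essentially the same route, a *turnpike*, whatever their initial states and final goals? In the stochastic theory the first question has been answered. Bahsoun, Evstigneev and Taksar [3] constructed infinite rapid paths, and Evstigneev and Schenk-Hoppé [9] constructed stationary equilibria, in both cases without strict convexity.

Much less is known about the second question. The stochastic turnpike theorems of Anoulova, Evstigneev and Gundlach [1] and Evstigneev and Taksar [10] follow Radner [13] in imposing strict convexity conditions on the technology. As noted in [3], such conditions are too restrictive for the applications. They exclude the usual polyhedral models, and they can be destroyed by an arbitrarily small perturbation. For deterministic convex problems, turnpike properties are known to be generic in the sense of Baire category (Zaslavski [16]), but this gives no stability under perturbations.

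We show that the stochastic theory behaves better than the deterministic one. Enough randomness makes the turnpike property both typical and robust, and we identify the threshold. We also prove an exponential turnpike theorem for an explicit class of systems that includes von Neumann's model with random outputs.

Let $(\Omega,\mathcal F,P)$ be a probability space with a complete filtration $\mathcal F_0\subseteq\mathcal F_1\subseteq\dots$, and put $E_t=E(\cdot|\mathcal F_t)$. Relations between random objects are understood almost surely. Fix $n\ge2$. We write $|\cdot|$ for the $\ell_1$-norm, $e=(1,\dots,1)$, $\Delta=\{a\in\mathbb R^n_+:|a|=1\}$ and $\hat a=a/|a|$.

A *system* is a sequence $G=(G_t)_{t\ge1}$ of closed convex cones $G_t(\omega)\subseteq\mathbb R^n_+\times\mathbb R^n_+$, with $G_t$ being $\mathcal F_t$-measurable. Its transition operators are $A_t(a)=\{b:(a,b)\in G_t\}$. We use three standard conditions, with non-random constants independent of $t$:

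(**G.1**) $|b|\le M|a|$ for all $(a,b)\in G_t$;

(**G.2**) (free disposal) if $(a,b)\in G_t$, $a'\ge a$ and $0\le b'\le b$, then $(a',b')\in G_t$;

(**G.3**) there is $\gamma>0$ such that $(a,\gamma|a|e)\in G_t$ for all $a\ge0$.

Let $\mathcal S$ be the space of all systems satisfying (G.2) and, for some $M$, (G.1). We equip it with the uniform distance between operators,
$$\varrho(G,G')=\sup_t\ \operatorname*{ess\,sup}_\omega\ \sup_{a\in\Delta}\ \mathrm{dist}_H\big(A_t(a),A'_t(a)\big),$$
where $\mathrm{dist}_H$ is the Hausdorff distance.

A *path* of length $N\le\infty$ is an adapted sequence $(x_t)_{t=0}^N$ of essentially bounded vectors with $(x_{t-1},x_t)\in G_t$. A *dual path* is an adapted sequence $(p_t)_{t=1}^{N+1}$ of non-negative integrable vectors such that, with $q_t:=E_tp_{t+1}$,
$$q_tb\le p_ta\quad\text{for all }(a,b)\in G_t,\ 1\le t\le N.\tag{1}$$
It *supports* the path if $p_tx_{t-1}=1$ for all $t$, and the path is then called *rapid*. Paths maximizing the expected logarithm of a terminal valuation are rapid [2]. By [3, Theorem 1], under (G.1)–(G.3) an infinite rapid path starts from every $x_0$ whose coordinates lie between two positive constants.

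For two rapid paths put $d_t=|\hat x_t-\hat x'_t|$. We say that a system has the *turnpike property* if there is a constant $C$ such that any two rapid paths of any finite length $N$ satisfy
$$\sum_{t=l}^{N-l}Ed_t^2\le C/l,\qquad 1\le l\le N/2,\tag{2}$$
and any two infinite rapid paths are asymptotically proportional:
$$|x'_t-\xi x_t|/|x_t|\to0\quad\text{for some random variable }0<\xi<\infty.\tag{3}$$
In particular, the expected number of dates with $d_t$ above a given level is bounded independently of the horizon.

Consider the following two conditions on the filtration.

(**F.1**) There is $\varepsilon>0$ such that, for each $t$, $\Omega$ can be split into $n$ events of $\mathcal F_t$, each of conditional probability at least $\varepsilon$ given $\mathcal F_{t-1}$.

(**F.2**) There are events $\Xi_t\in\mathcal F_t$, infinitely many of which occur with positive probability, such that on $\Xi_t$ the conditional law given $\mathcal F_t$ of any $\mathcal F_{t+1}$-measurable vector is carried by fewer than $n$ points.

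**Theorem 1.** *(i) Under (F.1), there is an open dense subset of $\mathcal S$ on which the turnpike property holds. (ii) Under (F.2), it fails on a dense subset of $\mathcal S$. Each system in that subset has two infinite rapid paths with the same initial state for which $P(\limsup d_t>0)>0$.*

If the filtration is generated by i.i.d. random variables or by a finite irreducible Markov chain, exactly one of the two conditions holds. For a Markov chain, the turnpike property therefore holds on an open dense set *if and only if every state has at least $n$ successors*.

The second result concerns systems of the form
$$G_t=\{(a,b)\ge0:(B_ta,b)\in K_t\}.\tag{4}$$
Here $B_t$ is a random non-negative $m\times n$ matrix. The *technology* $K_t\subseteq\mathbb R^m_+\times\mathbb R^n_+$ is a closed convex cone with free disposal, containing no pair $(0,b)$ with $b\neq0$. It is adapted to an arbitrary filtration $(\mathcal E_t)$, the *environment*. We assume that $\mathcal F_t=\mathcal E_t\vee\sigma(B_1,\dots,B_t)$, that the $B_t$ are conditionally independent given the whole environment, and that the conditional law $\mu_t$ of $B_t$ is $\mathcal E_t$-measurable. No stationarity is required.

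An *$L$-cube* is a coordinate cube of side $1/L$ in the space of $m\times n$ matrices, all of whose elements have entries in $[1/L,L]$. Cutting its edges into $j$ equal parts divides it into $j^{mn}$ disjoint *cells*.

**Theorem 2.** *Let the system (4) satisfy (G.1)–(G.3), let $Q_t$ be $\mathcal E_t$-measurable $L$-cubes, and let $\varepsilon>0$.*

*(i) There is an integer $j$, depending only on $L,m,n$, with the following property. If each $\mu_t$ gives mass at least $\varepsilon$ to each cell of $Q_t$, then the turnpike property holds and at most one infinite rapid path starts from any initial state.*

*(ii) If each $\mu_t$ dominates $\varepsilon$ times the uniform law on $Q_t$, then in addition any two rapid paths of length $N\le\infty$ satisfy*
$$Ed_t\le C(\theta^t+\theta^{N-t}),\tag{5}$$
*where $C$ and $\theta<1$ depend only on $L,m,n,M,\gamma,\varepsilon$.*

Von Neumann's model is the case $K_t=\{(z,b):\mathsf A_tb\le z\}$, where $\mathsf A_t$ is the non-negative input matrix. It satisfies (G.1)–(G.3) when the column sums of $\mathsf A_t$ and the entries of $B_t$ lie between positive constants. For i.i.d. matrices independent of the environment, assertion (i) covers every law whose support has an interior point, as well as all sufficiently fine finite grids. Any system satisfying (G.1)–(G.3) falls under (ii) after an arbitrarily small and rare independent shock: take its cones for $K_t$, and let $B_t$ equal $I$ with probability $1-\varepsilon$ and be uniform on $I+[1/L,2/L]^{n\times n}$ otherwise.

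Two limits of scope should be noted. The perturbations in Theorem 1 depend on the history and need not preserve a special form of the cones. Theorem 2 requires all entries of $B_t$ to vary, so it does not cover diagonal matrices.

Both theorems have the same source. In its own supporting prices, a rapid path is riskless. If these prices fluctuate in all remaining directions, any other path is risky and loses value by Jensen's inequality. The work lies in showing that the prices, which are endogenous, cannot adjust so as to remove this risk.

Value-loss arguments go back to Radner [13] and McKenzie [12], and their symmetric stochastic form to Brock and Majumdar [5]. Locking optimal paths onto a chosen one by a perturbation is a device of ergodic optimization; see Contreras [6]. That noise can make value functions smooth or strongly convex is known from Blume, Easley and O'Hara [4] and, for two-stage linear programs, from Schultz [14]. Related stability results are those of [8], for models with utility functions, and [7], for randomly forced Lagrangians whose minimizers know the forcing in advance.

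Section 2 gives a criterion for the turnpike property. Theorems 1 and 2 are proved in Sections 3 and 4. The Appendix contains two estimates for random matrices.

## 2. Supporting prices and value loss

Below, $c,C>0$ and $\theta\in(0,1)$ denote non-random constants that may change from line to line. They never depend on $t$, $N$ or the paths. A vector $k$ is called *tangent* if $ek=0$. Measurable choices are made by Aumann's selection theorem. In this section (G.1)–(G.3) hold and $\kappa:=\gamma/M$.

**Proposition 1.** *If a dual path supports $x_0,\dots,x_N$, then*
$$|x_{t-1}|p_t\ge\kappa e\quad(1\le t\le N),\qquad \kappa e\le|x_t|q_t\le\kappa^{-1}e\quad(1\le t<N).\tag{6}$$

*Proof.* From (G.3) and (1) we get $\gamma|q_t||a|\le p_ta$ for $a\ge0$. The choice $a=x_{t-1}$ gives $|q_t|\le1/(\gamma|x_{t-1}|)\le1/(\kappa|x_t|)$. Now take for $a$ the coordinate vectors and use $|q_t|\ge1/|x_t|\ge1/(M|x_{t-1}|)$. This gives the bound for $p_t$, and conditional expectation gives the lower bound for $q_t$. □

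Since $q_tx_t=1$, it follows that
$$\big|\ln(|x_t|\,q_ta)\big|\le C|a-\hat x_t|,\qquad a\in\Delta,\ 1\le t<N.\tag{7}$$
For two rapid paths with supporting dual paths $(p_t)$ and $(p'_t)$, define
$$S_t=\ln(q_tx'_t)+\ln(q'_tx_t),\qquad1\le t<N.$$
By (7), $|S_t|\le Cd_t$. When a date $t$ is fixed, we write
$$x=\hat x_{t-1},\quad x'=\hat x'_{t-1},\quad p=|x_{t-1}|p_t,\quad p'=|x'_{t-1}|p'_t,$$
so that $px=p'x'=1$. Inequality (1) yields
$$S_t\le\ln(px')+\ln(p'x).\tag{8}$$
Hence, by Jensen's inequality, for $2\le t<N$,
$$E_{t-1}S_t\le S_{t-1}-J_t,\qquad J_t:=\ln E_{t-1}(px')-E_{t-1}\ln(px')\ge0.\tag{9}$$
To bound $J_t$ from below we will use the following consequence of Taylor's formula:
$$\ln E\xi-E\ln\xi\ge\operatorname{Var}\xi/(2K^2)\quad\text{if }0<\xi\le K.\tag{10}$$

**Proposition 2.** *Suppose there are constants $c>0$, $C'\ge0$, $\theta<1$ and $l_0\ge1$ such that any two rapid paths of any finite length $N$ have supporting dual paths for which*
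$$ES_{t-1}-ES_t\ge cEd_{t-1}^2-C'\theta^t,\qquad2\le t\le N-l_0.\tag{11}$$
*Then the turnpike property holds. If $C'=0$, an infinite rapid path is determined by its initial state.*

*Proof.* Put $\sigma_t=ES_t+C''\theta^t$, with $C''$ large if $C'>0$ and $C''=0$ otherwise. This sequence is bounded. Since $|S_t|\le Cd_t$, (11) gives
$$\sigma_{t-1}-\sigma_t\ge cEd_{t-1}^2\quad\text{and}\quad\sigma_{t-1}-\sigma_t\ge c\sigma_{t-1}^2.$$
While $\sigma_t$ is positive, $1/\sigma_t$ grows by at least a constant at each step. Once it is negative, $1/|\sigma_t|$ drops by at least a constant at each step. Therefore
$$-C/(N-t)\le\sigma_t\le C/t,\qquad1\le t\le N-l_0.\tag{12}$$
Summation gives (2) for $l>l_0$. Smaller values of $l$ add only a bounded number of terms.

For infinite paths, (2) implies $\sum d_t^2<\infty$, so $d_t\to0$ and $S_t\to0$. The non-negative supermartingales $q_tx'_t$ and $q'_tx_t$ converge, and their product tends to $1$. Thus $q_tx'_t\to\xi\in(0,\infty)$. By (7), $|x'_t|/|x_t|\to\xi$, which proves (3).

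Finally, let $C'=0$ and $x_0=x'_0$. Then $Eq_tx'_t\le1$ and $Eq'_tx_t\le1$, so $\sigma_1\le0$. Truncating the paths at $N$ and using (12), we get $Ed_t^2\le C/(N-t-1)$ for large $N$. Hence $x'_t=\xi_tx_t$ for some scalars $\xi_t>0$. Since $E\xi_t\le1$ and $E\xi_t^{-1}\le1$, we have $\xi_t=1$. □

## 3. Typical systems

Both assertions of Theorem 1 need the same preparation. Fix $G^0\in\mathcal S$ with constant $M$, and fix $0<\eta<1$. Define $G^1$ by
$$A^1_t(a)=\{b:0\le b\le b^0+\eta|a|e\text{ for some }b^0\in A^0_t(a)\}.$$
Then $\varrho(G^0,G^1)\le n\eta$, and $G^1$ satisfies (G.1)–(G.3) with $\kappa=\beta:=\eta/(M+n)$.

By [3, Theorem 1], $G^1$ has an infinite rapid path $(x^*_t)$ with $x^*_0=e$. Let $(p^*_t)$ support it. Since $q^*_t$ is strictly positive, $x_t^*$ is a maximal element of $A^1_t(x^*_{t-1})$, and so $x^*_t\ge\eta|x^*_{t-1}|e$. Put
$$z_t=\hat x^*_t,\qquad\lambda_t=|x^*_t|/|x^*_{t-1}|,\qquad\pi^*_t=|x^*_{t-1}|p^*_t.$$
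Then $z_t\ge\beta e$, $\eta\le\lambda_t\le M+n$, $\pi^*_tz_{t-1}=1$, $\beta e\le\pi^*_t\le\beta^{-1}e$, and
$$(E_t\pi^*_{t+1})b\le\lambda_t\pi^*_ta,\qquad(a,b)\in G^1_t.\tag{13}$$

*Proof of assertion (i) of Theorem 1.* We construct a system $G^2$ with $\varrho(G^1,G^2)\le\eta$ such that Proposition 2 applies to every system in some neighbourhood of $G^2$. Since $G^0$ and $\eta$ are arbitrary, this suffices. Let $0<h\le\min(\beta/2,1/8)$.

*Step 1: making the reference prices non-degenerate.* Let $\Omega_1,\dots,\Omega_n$ be the events given by (F.1) at date $t$, and put $m_i=E_{t-1}(\pi^*_t\mathbf 1_{\Omega_i})/E_{t-1}\mathbf 1_{\Omega_i}$. The vectors $m_i-m_n$, $i<n$, lie in $z_{t-1}^\perp$. In an orthonormal basis of this space they are the columns of a square matrix.

Add $\beta h$ to each singular value of that matrix. This changes its $i$th column by an $\mathcal F_{t-1}$-measurable vector $\zeta_i\in z_{t-1}^\perp$ of Euclidean length $\beta h$. Put $\zeta_n=0$, define $\pi_t=\pi^*_t+\zeta_i$ on $\Omega_i$, and let $\bar\pi_t=E_t\pi_{t+1}$. Then
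$$\pi_tz_{t-1}=1,\qquad(1-h)\pi^*_t\le\pi_t\le(1+h)\pi^*_t.\tag{14}$$
The projection of a tangent vector $k$ on $z_{t-1}^\perp$ has length at least $c|k|$. Hence two of the conditional means of $\pi_tk$ on the events $\Omega_i$ differ by at least $ch|k|$. By (F.1),
$$\operatorname{Var}_{t-1}(\pi_tk)\ge ch^2|k|^2\quad\text{for all tangent }k.\tag{15}$$

*Step 2: the system $G^2$.* Let $W_t$ be the cone spanned by $\{a\in\Delta:|a-z_{t-1}|\le h\}$. Define $G^2_t$ as the set of pairs $(a^1+a^2,b)$ such that
$$0\le b\le\bar b:=(1-4h)b^1+\lambda_t(\pi_ta^2)z_t,\qquad(a^1,b^1)\in G^1_t,\quad a^2\in W_t.$$
This is a system in $\mathcal S$ satisfying (G.3) with $\gamma=\eta/2$. Each $a\in W_t$ lies between the vectors $(1\pm h/\beta)|a|z_{t-1}$, and $(z_{t-1},\lambda_tz_t)\in G^1_t$. Consequently,
$$(1-4h)A^1_t(a)\subseteq A^2_t(a)\subseteq\frac{\beta+h}{\beta-h}A^1_t(a).$$
Fix $h$ so small that these inclusions give $\varrho(G^1,G^2)\le\eta$. From now on constants may depend on $h$.

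By (13) and (14), $(1-4h)\bar\pi_tb^1\le(1-h)\lambda_t\pi_ta^1$. For $(a,b)\in G^2_t$ with $b\ne0$, we therefore have
$$\lambda_t\pi_ta-\bar\pi_tb\ge h\lambda_t\pi_ta^1+\bar\pi_t(\bar b-b)\ge c\big(|b^1|+|\bar b-b|\big)\ge\frac c2\,|b|\,|\hat b-z_t|.\tag{16}$$
The last step uses $|b|\,|\hat b-z_t|\le2|b-sz_t|$, which holds for every $s\ge0$.

For $a\in\Delta$, the set $A^2_t(a)$ is convex, admits free disposal and contains $\eta e/2$. Thus, given $0<\delta<1$, every $G\in\mathcal S$ close enough to $G^2$ satisfies
$$(1+\delta)^{-1}A^2_t(a)\subseteq A_t(a)\subseteq(1+\delta)A^2_t(a).$$
Take such a $G$. It satisfies (G.1)–(G.3) with constants independent of $\delta$. By (16) and the definition of $G^2$,
$$\ln(\bar\pi_tb)\le\ln(\lambda_t\pi_ta)+\delta-c|\hat b-z_t|,\qquad(a,b)\in G_t,\ b\ne0,\tag{17}$$
$$\big(a,(1+\delta)^{-1}\lambda_t(\pi_ta)z_t\big)\in G_t,\qquad a\in W_t.\tag{18}$$
We verify (11) for $G$ when $\delta$ is small. The constants $c,C$ in Steps 3 and 4 do not depend on $\delta$.

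*Step 3: rapid paths are trapped near $z_t$.* Let $x_0,\dots,x_N$ be rapid in $G$, put $r_t=|\hat x_t-z_t|$, and fix $1\le t<N$. We compare this path with one that switches to the reference directions at date $t$:
$$y_t=(1+\delta)^{-1}\exp(-w_t)\lambda_t(\pi_tx_{t-1})z_t,\qquad y_s=(1+\delta)^{-1}\lambda_s|y_{s-1}|z_s\quad(s>t).$$
Here $w_t=0$ if $r_{t-1}\le h$, and $w_t$ is a sufficiently large constant otherwise. The sequence $x_{t-1},y_t,y_{t+1},\dots$ is feasible by (18), (G.2) and (G.3).

Put $R_s=\ln(\bar\pi_sx_s/|y_s|)$. By (17),
$$R_t\le w_t+2\delta-cr_t,\qquad R_s\le\ln(\pi_sx_{s-1}/|y_{s-1}|)+2\delta-cr_s\quad(s>t).$$
Jensen's inequality then gives
$$E_tR_s\le w_t+2\delta(s-t+1)-c\sum_{i=t}^sE_tr_i.$$
On the other hand, $E_tq_sy_s\le p_tx_{t-1}=1$, and for $s<N$, by (7),
$$\ln(q_sy_s)=-R_s+\ln(\bar\pi_s\hat x_s)+\ln(|x_s|q_sz_s)\ge-R_s-Cr_s.$$
Hence $E_tR_s\ge-CE_tr_s$, and we arrive at
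$$c\sum_{i=t}^sE_tr_i\le w_t+2\delta(s-t+1)+CE_tr_s,\qquad t\le s<N.\tag{19}$$

Let $T=\lceil\delta^{-1/2}\rceil$ and suppose $t+T<N$. Taking $s=t+T$ in (19) gives $\sum_{i=t}^{t+T}E_tr_i\le C$. This has two consequences when $\delta$ is small.

First, for almost every $\omega$ there is $s\in[t,t+T]$ with $E_tr_s\le C/T$. Using (19) with this $s$, we find that
$$r_{t-1}\le h\quad\text{implies}\quad r_t\le C\sqrt\delta\le h/2.\tag{20}$$
Second, given $\mathcal F_t$, the probability that $r_i>h$ for all $i\in[t,t+T]$ is at most $C/(hT)\le1/2$. So the stopping time $\tau=\inf\{i:r_i\le h\}$ satisfies
$$P(\tau>t)\le2^{-\lfloor t/(T+1)\rfloor},\qquad t<N.\tag{21}$$

*Step 4: the supporting prices are close to $\pi_t$.* Let $2\le t<N-T$ and consider the event $\{\tau\le t-2\}$. On it, $r_{t-1},r_t\le C\sqrt\delta\le h/2$ by (20). From (17) we get $|x_t|\le(1+C\sqrt\delta)\lambda_t|x_{t-1}|$, and from (7), $|x_t|q_tz_t\ge1-C\sqrt\delta$. Applying (1) to the pairs (18), we obtain, in the notation of Section 2,
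$$(p-\pi_t)a\ge-C\sqrt\delta,\qquad a\in W_t\cap\Delta.$$
Moreover, $(p-\pi_t)x=1-\pi_tx\le C\sqrt\delta$. The set $W_t\cap\Delta$ contains $x\pm k$ for every tangent $k$ with $|k|\le h/2$. It follows that
$$|(p-\pi_t)k|\le C\sqrt\delta\,|k|\quad\text{for all tangent }k.$$
For small $\delta$, (15) now yields $\operatorname{Var}_{t-1}(pk)\ge c|k|^2$. Also $p\le2\beta^{-1}e$, because $x\ge\beta e/2$.

Take a second rapid path and put $k=x'-x$. By (10), $J_t\ge cd_{t-1}^2$ on $\{\tau\le t-2\}$. Together with (9) and (21), this gives (11) with $l_0=T+1$. □

*Proof of assertion (ii) of Theorem 1.* On $\Xi_t$ the conditional second moment matrix of $\pi^*_{t+1}$ is singular. Given $0<h<1$, we can therefore choose $\mathcal F_t$-measurable vectors $k_t$ with $\pi^*_{t+1}k_t=0$ and $|k_t|=\beta h\mathbf 1_{\Xi_t}$ for $t\ge1$. Put $k_0=0$ and $x'_t=|x^*_t|(z_t+k_t)$. Then
$$p^*_{t+1}x'_t=1,\qquad(1-h)x^*_t\le x'_t\le(1+h)x^*_t.$$
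Let $G_t$ be the smallest convex cone with free disposal that contains $G^1_t$ and $(x'_{t-1},x'_t)$. It is closed, and
$$A^1_t(a)\subseteq A_t(a)\subseteq\frac{1+h}{1-h}A^1_t(a).$$
Thus $G$ is arbitrarily close to $G^1$ when $h$ is small.

The added pair satisfies (1) with equality. Hence $(p^*_t)$ is a dual path for $G$, and it supports both $(x^*_t)$ and $(x'_t)$. Write $z_t+k_t=s_t\hat x'_t$. Multiplying by $\pi^*_{t+1}$ gives $|s_t-1|\le Cd_t$, whence $|k_t|\le Cd_t$. So $d_t\ge ch$ on $\Xi_t$ for all $t\ge1$. □

**Remark.** Suppose the filtration is generated by a two-sided stationary process and satisfies (F.1). Then assertion (i) also holds within the space of stationary systems. Indeed, by [9], a stationary system satisfying (G.1)–(G.3) has a *von Neumann equilibrium*, that is, a supported path for which $z_t$, $\lambda_t$ and $\pi^*_t$ are obtained by shifting fixed functions. Use it as $(x^*_t)$, make all choices at $t=1$, and shift them. For two equilibrium paths the sequence $d_t$ is stationary, so the turnpike property forces it to vanish. Hence, on an open dense set of stationary systems, the equilibrium proportions are unique and attract every infinite rapid path.

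## 4. Models with random output matrices

We first isolate the dates at which the shock is spread over $Q_t$. Adjoining a new independent uniform variable to the filtration at each date leaves rapid paths rapid. After doing so, and renaming $\varepsilon j^{mn}$ as $\varepsilon$ in case (i), we can split $\mu_t$ to obtain an event $H_t\in\mathcal F_t$ and an $\mathcal F_t$-measurable matrix $B^\circ_t$ with the following properties:

- $P(H_t|\mathcal F_{t-1}\vee\mathcal E_t)=\varepsilon$.
- On $H_t$, the matrix $B^\circ_t$ is uniform on $Q_t$ given $\mathcal G_t:=\mathcal F_{t-1}\vee\mathcal E_t\vee\sigma(H_t)$.
- On $H_t$, the matrices $B_t$ and $B^\circ_t$ lie in the same cell in case (i) and coincide in case (ii).

Put $\delta=4/j$ in case (i) and $\delta=0$ in case (ii). Let $r_0$ and $c_1$ be the constants of the Appendix, which depend only on $L,m,n$. Choose $j$ so that $\delta\le c_1/10$.

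Let $x_0,\dots,x_N$ be a finite rapid path. We may choose its dual path so that, on $H_t$,
$$p_t=\ell_tB_t,\qquad q_tb\le\ell_tz\quad\text{for all }(z,b)\in K_t,\tag{22}$$
for some $\mathcal F_t$-measurable $\ell_t\in\mathbb R^m_+$, $1\le t\le N$. To see this, put $\varphi(z)=\max\{q_tb:(z,b)\in K_t\}$. The concave function $\varphi(B_ta)-p_ta$ attains its maximum $0$ over $\mathbb R^n_+$ at $x_{t-1}$. On $H_t$, the vector $B_tx_{t-1}$ is strictly positive. So $\varphi$ has a supergradient $\ell_t$ at this point with $\ell_tB_t\le p_t$ and $\ell_tB_tx_{t-1}=1$. Replace $p_t$ by $\ell_tB_t$ on $H_t$, for all $t$ at once. The vectors $q_t$ can only decrease, so the result is a supporting dual path satisfying (22). In particular,
$$L^{-2}e\le|x_{t-1}|p_t\le L^2e\quad\text{on }H_t.\tag{23}$$

The prices may depend on past shocks in an arbitrary way. We compare them with value functions that do not. Define backwards in time
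$$u_N(a)=|a|,\qquad v_t(z)=\max\{u_t(b):(z,b)\in K_t\},\qquad u_{t-1}(a)=\exp E_{t-1}\ln v_t(B_ta).$$
By induction, these functions are continuous, non-decreasing and homogeneous of degree one. (Upper semicontinuity of $v_t$ holds because $K_t$ is closed, and lower semicontinuity follows from monotonicity and homogeneity.) By (G.1) and (G.3),
$$\gamma|a|u_t(e)\le v_t(B_ta)\le M|a|u_t(e).$$
Hence $u_t(a)\le\kappa^{-1}u_t(a')$ for $a,a'\in\Delta$, and $v_t$ is positive on strictly positive vectors. Conditional independence gives
$$\ln u_{t-1}(a)=E\Big[\int\ln v_t(Ba)\,\mu_t(dB)\,\Big|\,\mathcal E_{t-1}\Big],$$
so $u_t$ and $v_t$ are $\mathcal E_t$-measurable.

For $t<N$ put
$$\rho_t=\max_{b\in\Delta}\frac{u_t(b)}{q_tb},\qquad\Gamma_t=\ln\frac{\rho_t}{u_t(x_t)}.$$
The quantity $\Gamma_t$ measures how far $q_t$ is from supporting $u_t$ at $x_t$. By (6), $0\le\Gamma_t\le2\ln\kappa^{-1}$.

**Proposition 3.** *We have $\|\Gamma_t\|_\infty\le6\delta+C\theta^{N-t}$ for $t<N$. Moreover, there is a constant $l_0$ such that, for any second rapid path of length $N$,*
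$$J_t\ge\varepsilon c_1d_{t-1}^2,\qquad2\le t\le N-l_0.\tag{24}$$

*Proof.* Fix $1\le t<N$. We use the notation $x,p$ of Section 2 and write $E'=E(\cdot|\mathcal G_t)$ and $g=\|\Gamma_t\|_\infty$. Define
$$D(a)=\ln\frac{\rho_t\,p_ta}{v_t(B_ta)}.$$
By (1), $D(a)\ge0$ for $a\in\Delta$. By (22), on $H_t$ this remains true for every $a\in\mathbb R^n$ with $B_ta$ strictly positive. Since $u_t(x_t)\le v_t(B_tx_{t-1})$, we also have $D(x)\le g$.

On $H_t$ put $f(a)=\ln v_t(B^\circ_ta)$. Let $a\in\Delta$ and let $k$ be tangent with $|k|\le r_0$. The coordinates of $B_t(a+k)$ and $B^\circ_t(a+k)$ are at least $1/(2L)$ and differ by at most $2/(Lj)$. Thus
$$|f(a+k)-\ln v_t(B_t(a+k))|\le\delta.\tag{25}$$
As $D(a+k)\ge0$, it follows that
$$f(a+k)-f(a)\le\ln\frac{p(a+k)}{pa}+D(a)+2\delta\le\frac{pk}{pa}+D(a)+2\delta.\tag{26}$$

For an $\mathcal F_{t-1}$-measurable $y\in\Delta$, put $J(y)=\ln E'(py)-E'\ln(py)\ge0$. By (23) and (26), Proposition A.2 applies conditionally on $\mathcal G_t$. It shows that, on $H_t$,
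$$\min\{E'D(x),E'D(y)\}\le c_1-2\delta\quad\text{implies}\quad J(y)\ge c_1|y-x|^2.\tag{27}$$

Now consider
$$\Lambda(y):=E'\ln\frac{v_t(B_ty)}{v_t(B_tx)}-\ln E'(py)=E'D(x)-E'D(y)-J(y).$$
The definition of $u_{t-1}$ and Jensen's inequality give
$$\Gamma_{t-1}\le\sup_yE_{t-1}\Lambda(y),\tag{28}$$
where $y$ runs through a countable dense subset of $\Delta$. Everywhere, $\Lambda(y)\le g$. On $H_t$ there are two better bounds. Put $k=y-x$. By (27), either $E'D(y)>c_1/2$ or $J(y)\ge c_1|k|^2$. In both cases
$$\Lambda(y)\le g-c|k|^2.\tag{29}$$

For the second bound, suppose first that $|k|\le r_0$. Proposition A.1(a), applied at $y$, gives
$$2E'[f(y)-f(x)]\le E'[f(y+k)-f(x)]+C|k|^2.$$
From (25), $D(y+k)\ge0$ and $D(x)\le g$, we get
$$E'[f(y+k)-f(x)]\le\ln(1+2E'pk)+g+2\delta\le2\ln E'(py)+g+2\delta.$$
Using (25) once more, we obtain
$$\Lambda(y)\le g/2+3\delta+C|k|^2.\tag{30}$$
Since $g$ is bounded, this also holds for $|k|>r_0$ after increasing $C$.

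A suitable convex combination of (29) and (30) eliminates $|k|^2$ and yields $\Lambda(y)\le g-c(g-6\delta)$ on $H_t$. By (28),
$$\|\Gamma_{t-1}\|_\infty-6\delta\le(1-\varepsilon c)(\|\Gamma_t\|_\infty-6\delta),$$
which proves the first assertion.

Since $8\delta<c_1$, there is $l_0$ such that $g\le c_1-2\delta$ for $t\le N-l_0$. Then (27) applies with $y=x'$, and $J_t\ge E_{t-1}J(x')\ge\varepsilon c_1d_{t-1}^2$. □

*Proof of assertion (i) of Theorem 2.* Inequalities (9) and (24) give (11) with $C'=0$, so Proposition 2 applies. □

*Proof of assertion (ii) of Theorem 2.* Now $\delta=0$, and it suffices to treat finite $N$. Take two rapid paths, both with dual paths satisfying (22). Fix $2\le T\le N-l_0$. By Proposition 3, the quantities $\Gamma_t$ and $\Gamma'_t$ of the two paths are bounded by $\zeta:=C\theta^{N-T}$ for all $t\le T$.

We have $\ln(q_tx'_t)\ge\ln(u_t(x'_t)/u_t(x_t))-\Gamma_t$, and similarly with the paths exchanged. Therefore $Y_t:=S_t+2\zeta\ge0$. By (9) and (24),
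$$E_{t-1}Y_t\le Y_{t-1}-cd_{t-1}^2,\qquad2\le t\le T.\tag{31}$$

We claim that
$$E'Y_t\le Cd_{t-1}^2+4\zeta\quad\text{on }H_t.\tag{32}$$
Put $k=x'-x$. As $S_t$ is bounded, we may assume $|k|\le r_0$. Using $(1+s)(1-s)\le1$ and the first inequality in (26), we find
$$\ln(px')\le-\ln\big(p(x-k)\big)\le f(x)-f(x-k)+\zeta,$$
$$\ln(p'x)\le-\ln\big(p'(x'+k)\big)\le f(x')-f(x'+k)+\zeta.$$
By (8), $S_t-2\zeta$ is thus at most
$$[2f(x)-f(x-k)-f(x+k)]+[2f(x')-f(x'-k)-f(x'+k)].$$
Proposition A.1(a) now gives (32).

Apply the Cauchy–Schwarz inequality separately on $H_t$ and on its complement. By (31) and (32),
$$E_{t-1}\sqrt{Y_t}\le\sqrt{(1-\varepsilon)Y_{t-1}}+Cd_{t-1}+2\sqrt\zeta.$$
Choose a small $\alpha>0$ with $\sqrt{1-\varepsilon}+C\alpha<1$, and use this estimate where $d_{t-1}\le\alpha\sqrt{Y_{t-1}}$. Elsewhere, (31) gives $E_{t-1}\sqrt{Y_t}\le\sqrt{(1-c\alpha^2)Y_{t-1}}$. Hence, for some $\theta_1<1$,
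$$E\sqrt{Y_t}\le\theta_1E\sqrt{Y_{t-1}}+2\sqrt\zeta,\qquad 2\le t\le T.$$
Finally, (31) and $Y_T\ge0$ imply $d_{T-1}\le C\sqrt{Y_{T-1}}$, so
$$Ed_{T-1}\le C\big(\theta_1^T+\theta^{(N-T)/2}\big).$$
This proves (5) for $1\le t<N-l_0$. The remaining dates are covered by increasing $C$. □

**Appendix A:**

Let $B$ be uniformly distributed on an $L$-cube $Q$. Let $v$ be a positive non-decreasing function on the strictly positive vectors of $\mathbb R^m$, homogeneous of degree one. Put $f(a)=\ln v(Ba)$ and $r_0=1/(2L^2)$. All constants below depend only on $L,m,n$, and not on $v$.

**Proposition A.1.** *There are $C_0,c_0>0$ such that, for all $a\in\Delta$ and all tangent $k$ with $|k|\le r_0$:*

*(a) $\big|E[2f(a)-f(a+k)-f(a-k)]\big|\le C_0|k|^2$;*

*(b) $E|f(a+k)-f(a)-s|\ge c_0|k|$ for every real number $s$.*

*Proof.* Put $\psi(B)=\ln v(B(a+k))-\ln v(Ba)$. For $B\in Q$, the vectors $B(a\pm k)$ lie between $(1-L^2|k|)Ba$ and $(1+L^2|k|)Ba$. Hence $|f(a\pm k)-f(a)|\le2L^2|k|$.

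(a) Consider the linear map $\Phi(B)=B(I-ke^\top)$. It satisfies $\Phi(B)a=B(a-k)$ and $\Phi(B)(a+k)=Ba$, so $\psi(\Phi(B))=f(a)-f(a-k)$. Since $ek=0$, it preserves volume. It moves each entry of a matrix in $Q$ by at most $L|k|$. Thus the laws of $B$ and $\Phi(B)$ differ by at most $C|k|$ in total variation. As $|\psi|\le2L^2|k|$ on $Q\cup\Phi(Q)$, we get $|E\psi(\Phi(B))-E\psi(B)|\le C_0|k|^2$.

(b) Let $\chi$ be the vector of signs of the coordinates of $k$, and put $w=\chi-(\chi a)e$. Then $wa=0$, $wk=|k|$, and the coordinates of $w$ lie in $[-2,2]$. Let $U$ be the matrix each of whose rows equals $\tau w$, where $\tau=1/(4mnL)$.

Adding $U$ to $B$ leaves $Ba$ unchanged and raises each coordinate of $B(a+k)$ by $\tau|k|$. These coordinates do not exceed $2L$, so
$$\psi(B+U)\ge\psi(B)+\nu,\qquad\nu:=\ln\big(1+\tau|k|/(2L)\big).$$
The set $Z=\{B\in Q:|\psi(B)-s|<\nu/2\}$ is therefore disjoint from $Z+U$. Translation by $U$ moves at most half of $Q$ outside $Q$. Hence $2P(B\in Z)-1/2\le1$, that is, $P(B\in Z)\le3/4$. It follows that $E|\psi(B)-s|\ge\nu/8\ge c_0|k|$. □

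The next result says that a price vector which nearly supports $f$ at one point must fluctuate in every tangent direction. The price vector need not be a function of $B$.

**Proposition A.2.** *There is $c_1>0$ with the following property. Let $x,y\in\Delta$ and $a\in\{x,y\}$. Let $p$ be a random vector with $L^{-2}e\le p\le L^2e$ and $px=1$. Let $D\ge0$ be a random variable such that*
$$f(a+k)-f(a)\le pk/pa+D$$
*for all tangent $k$ with $|k|\le r_0$. If $ED\le c_1$, then*
$$\ln E(py)-E\ln(py)\ge c_1|y-x|^2.$$

*Proof.* Assume $y\ne x$. Put $r=\min(r_0,c_0/(4C_0))$, $k=r(y-x)/|y-x|$ and $\xi=pk/pa$. The random variables
$$Z_\pm=\pm\xi+D-f(a\pm k)+f(a)$$
are non-negative, and $E(Z_++Z_-)\le2ED+C_0r^2$ by Proposition A.1(a). If $ED\le c_0r/12$, then
$$E|f(a+k)-f(a)-\xi|=E|D-Z_+|\le3ED+C_0r^2\le c_0r/2.$$
By Proposition A.1(b), $E|\xi-s|\ge c_0r/2$ for every real $s$.

The variable $|y-x|\,\xi/r$ equals $py-1$ if $a=x$, and $1-1/py$ if $a=y$. Since $py\in[L^{-2},L^2]$, in both cases $E|py-E(py)|\ge c|y-x|$. It remains to apply (10). □
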